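\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{\,\mathrm{GeV}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\title{Exact tree-level unitarity constraints for the SM-like 2HDM\\ and for multi-doublet models with two vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the tree-level unitarity constraints for the $\mathbb Z_2$-symmetric Two Higgs Doublet Model (2HDM) and obtain the exact range of $\tan\beta$ as a function of the scalar masses. The resulting optimal bounds are proved for any number of doublets and any spontaneously broken discrete symmetry, with $\beta$ defined by the angle between two vacua. For a SM-like Higgs boson of $125\g$ and other scalars above $300\g$ they give $1/2.33\leqslant\tan\beta\leqslant2.33$. Bounds are also derived without any symmetry. A second neutral minimum forces one charged and three neutral scalars to lie below $\sqrt{8\pi/3}\,v\approx712\g$, and this constant is optimal.
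\end{abstract}

\section{Introduction}

Tree-level unitarity \cite{lqt} restricts both the masses and $\tan\beta$ in the 2HDM with a spontaneously broken $\mathbb Z_2$ symmetry, called the Mixed Model \cite{kkt,aan,hk}. From a scan of its SM-like version with $M_h\in[115,127]\g$, Gorczyca and Krawczyk \cite{gk} obtained $0.17\leqslant\tan\beta\leqslant6.10$, and the limits $609$, $711$ and $616\g$ for $M_H$, $M_A$ and $M_{H^\pm}$. A later scan with $M_h=125\g$ and electroweak data gave $0.18\lesssim\tan\beta\lesssim5.59$ \cite{sw}. In terms of
\[
M_*^2=\frac{8\pi}{3}v^2\approx(712\g)^2,\qquad v=246\g,\qquad \mu_X=\frac{M_X^2}{M_*^2},
\]
the closest analytic results are the necessary conditions
\begin{equation}\label{old}
\text{a)}\ \ \mu_h\leqslant\min(\sin^2\beta,\cos^2\beta),\qquad
\text{b)}\ \ \mu_H(\tan^2\beta+\cot^2\beta)+2\mu_h\leqslant2 .
\end{equation}
The first is due to Ho\v{r}ej\v{s}\'i and Kladiva \cite{hk}, who also proved $\mu_A,\,\mu_{H^\pm},\,\mu_h+\mu_H\leqslant1$ and solved the case of four equal masses. The second holds in the SM-like limit \cite{das,das26}.

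Less is known beyond the Mixed Model. A spontaneously broken symmetry prevents decoupling for any number of doublets \cite{crsv}. Spontaneous CP violation gives numerical mass bounds for two doublets \cite{nebot,ntz}. For more doublets it implies one charged and three neutral states with masses of order $v$ \cite{mnq}; the extension to other potentials was left open there. Recently a scan of the general 2HDM with two minima, supported by parameter counting, found no masses above about $1$~TeV \cite{cmnt}. Numerical results for softly broken $\mathbb Z_2$ are given in \cite{cmms}.

Here we replace (\ref{old}) by necessary and sufficient conditions. We show that they give the optimal bounds for all numbers of doublets and all broken discrete symmetries (Theorems~\ref{t1} and~\ref{t2}). We then drop the symmetry and bound the masses (Theorem~\ref{t3}) and the analogue of $\tan\beta$ (Theorem~\ref{t4}) in every multi-doublet model with two neutral minima. All numbers quoted for these results are values of closed formulas.

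\section{The general, the symmetric and the SM-like models}

Take $N\geqslant2$ doublets $\phi_a$ of equal hypercharge. Their gauge orbits are labelled by the positive semidefinite matrices $K_{ab}=2\phi_b^\dagger\phi_a/v^2$ of rank at most two; for this bilinear formalism see \cite{mmnn,iv}. The general renormalizable potential is
\[
V=\tfrac18M_*^2v^2\,U(K),\qquad U(K)=\tr(YK)+Z(K),
\]
where $Y$ is Hermitian and $Z$ is a real quadratic form. We denote a quadratic form and its symmetric bilinear form by the same letter. For two doublets
\begin{equation}\label{Z}
\begin{split}
Z(K)={}&\ell_1K_{11}^2+\ell_2K_{22}^2+2\ell_3K_{11}K_{22}+2\ell_4|K_{12}|^2\\
&+2\re\big[\ell_5K_{21}^2+2(\ell_6K_{11}+\ell_7K_{22})K_{21}\big],
\end{split}
\end{equation}
where $\ell_i=3\lambda_i/8\pi$ and $\lambda_i$ are the usual couplings of \cite{gk,gi}. We assume that $V$ is bounded from below, so $Z(K)\geqslant0$ on all field configurations. Yukawa interactions play no role.

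A neutral configuration $\phi_a=(0,vx_a/\sqrt2)^T$ has $K=xx^\dagger$. Our vacuum is a local minimum at $x=u$ with $|u|=1$. Put $P=uu^\dagger$. Expanding around $P$ and using stationarity gives
\begin{equation}\label{exp}
U(K)-U(P)=4\tr(\cC K)+Z(K-P),\qquad \cC u=0 .
\end{equation}
Here $\cC$ is the charged mass matrix in units of $M_*^2$. Its lowest eigenvalue on $u^\perp$ is $\mu_\pm=M_{H^\pm}^2/M_*^2$. Setting $x=u+w$ gives the neutral mass form in the same units,
\begin{equation}\label{N}
\cN(w)=w^\dagger\cC w+Z(D_w),\qquad D_w=\tfrac12(uw^\dagger+wu^\dagger).
\end{equation}
We remove the Goldstone direction by working in the real space $W=\{w:u^\dagger w\in\mathbb R\}$, with the product $w\cdot w'=\re w^\dagger w'$. The eigenvalues of $\cN$ on $W$ are $\mu_h\leqslant\mu_2\leqslant\mu_3\leqslant\dots$, and we assume $\mu_h,\mu_\pm>0$. If $n_h$ is the unit eigenvector of $h$, then $\kappa=|u\cdot n_h|$ is the $hWW$ coupling relative to the SM. The model is \emph{SM-like} if $\kappa=1$.

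A model has \emph{two vacua} if $V$ has another neutral local minimum $u'$, not gauge equivalent to $u$. Its depth and length are arbitrary. Since $U(kP)-U(P)=(k-1)^2\cN(u)$, the vectors $u$ and $u'$ are linearly independent. We define
\begin{equation}\label{t}
\cos\theta=\frac{|u^\dagger u'|}{|u'|},\qquad t=\cot\frac\theta2\geqslant1 .
\end{equation}
A model is \emph{symmetric} if $u'$ is the image of $u$ under a symmetry of $V$ of the form $\phi\to g\phi$ or $\phi\to g\phi^*$, with $g\in U(N)$. If there are several such images, our bounds hold for each of them.

The Mixed Model has $N=2$, real $\ell_5$, $Y_{12}=\ell_6=\ell_7=0$ and $u=(\cos\beta,\sin\beta)$. It is symmetric, with $u'=(-\cos\beta,\sin\beta)$, and
\[
t=\max(\tan\beta,\cot\beta),\qquad \kappa=|\sin(\beta-\alpha)| .
\]
Thus an upper bound on $t$ is a two-sided bound on $\tan\beta$. In statements about the Mixed Model alone, $h$ and $H$ are the lighter and the heavier CP-even scalars, and $A$ is allowed to be lighter than $h$.

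\section{Tree-level unitarity approach}

We use the criterion of \cite{gk}: the eigenvalues of the high-energy $2\to2$ scalar scattering matrix obey $|\Lambda|\leqslant8\pi$. For two doublets this matrix consists of the following blocks \cite{gi}, in units of $8\pi/3$:
\begin{equation}\label{S}
\begin{gathered}
\begin{pmatrix}
3\ell_1&2\ell_3+\ell_4&3\ell_6&3\ell_6^*\\
2\ell_3+\ell_4&3\ell_2&3\ell_7&3\ell_7^*\\
3\ell_6^*&3\ell_7^*&\ell_3+2\ell_4&3\ell_5^*\\
3\ell_6&3\ell_7&3\ell_5&\ell_3+2\ell_4
\end{pmatrix},\qquad \ell_3-\ell_4,\\
\begin{pmatrix}
\ell_1&\ell_4&\ell_6&\ell_6^*\\
\ell_4&\ell_2&\ell_7&\ell_7^*\\
\ell_6^*&\ell_7^*&\ell_3&\ell_5^*\\
\ell_6&\ell_7&\ell_5&\ell_3
\end{pmatrix},\qquad
\begin{pmatrix}
\ell_1&\ell_5&\sqrt2\ell_6\\
\ell_5^*&\ell_2&\sqrt2\ell_7^*\\
\sqrt2\ell_6^*&\sqrt2\ell_7&\ell_3+\ell_4
\end{pmatrix}.
\end{gathered}
\end{equation}
Their eigenvalues must lie in $[-3,3]$.

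For larger $N$, choose any two orthonormal combinations of the doublets. The amplitudes between states built from them are given by (\ref{S}), with the couplings of the restricted potential. A principal submatrix of a Hermitian matrix has no larger norm than the whole matrix. The first two blocks therefore give, for \emph{every} orthonormal pair,
\begin{gather}
\ell_1,\ell_2\leqslant1,\qquad |2\ell_3+\ell_4|\leqslant3\sqrt{(1-\ell_1)(1-\ell_2)},\label{u1}\\
|\ell_3-\ell_4|\leqslant3,\qquad |\ell_3+2\ell_4\pm3\re\ell_5|\leqslant3 .\label{u2}
\end{gather}
Since $3\ell_3=(2\ell_3+\ell_4)+(\ell_3-\ell_4)$, and the square root is at most $1-(\ell_1+\ell_2)/2$, we have in particular
\begin{equation}\label{u3}
Z(xx^\dagger)\leqslant|x|^4,\qquad \ell_1+\ell_2+2\ell_3\leqslant4,\qquad \ell_3\leqslant2 .
\end{equation}

In the Mixed Model, (\ref{u1}) and (\ref{u2}) are also sufficient, as noted in \cite{hk}. The first block is controlled because $\ell_1+\ell_2>0$. The numbers $\ell_3+\ell_4$ and $\ell_3\pm\ell_5$ are convex combinations of the three expressions in (\ref{u2}). Finally, (\ref{u2}) implies $|\ell_4|\leqslant2$ and $|\ell_5|\leqslant1$, which bounds the remaining eigenvalues by $3$.

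\subsection{The plane of two vacua}

We apply these inequalities in the complex plane $E$ spanned by $u$ and $u'$. Bounding masses along special field directions is an old method \cite{weldon}. The observation that the CP-conjugate vacuum supplies light directions was made in \cite{mnq}.

Choose the phase of $u'$ so that $u'=|u'|(\cos\theta\,u+\sin\theta\,e)$, with $|e|=1$ and $u^\dagger e=0$. Put
\[
c=e^\dagger\cC e\geqslant\mu_\pm,\qquad P'=u'u'^\dagger,\qquad X=P'-P,\qquad \delta=U(P')-U(P).
\]
Determinants below refer to $2\times2$ matrices on $E$. They satisfy $\det(K-yy^\dagger)=\det K-\tr[(|y|^2-yy^\dagger)K]$; in particular $\det X<0$. Hence (\ref{exp}) and its analogue at $u'$ become
\begin{equation}\label{Q}
\begin{aligned}
U(K)-U(P)&=Q(K-P)+4c\det K,& Q&=Z-4c\det,\\
U(K)-U(P')&=Q'(K-P')+4c'\det K,& Q'&=Z-4c'\det,
\end{aligned}
\end{equation}
with some real $c'$. On matrices of rank one, $Q=Q'=Z$. Since $\det D_w=-|e^\dagger w|^2/4$, Eq.~(\ref{N}) reads
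\begin{equation}\label{NQ}
\cN(w)=Q(D_w),\qquad w\in E\cap W .
\end{equation}
Let $T'=\{u'w^\dagger+wu'^\dagger:w\in E\}$. This real space has dimension three and does not contain $X$, and $\det\leqslant0$ on it. Stationarity at $u'$, applied to the first line of (\ref{Q}), gives
\begin{equation}\label{orth}
Q(X,D')=0\quad\text{for }D'\in T',\qquad\text{while}\quad Q(X)=\delta .
\end{equation}
Likewise $Q'(X)=-\delta$. Subtracting, we recover the depth formula of \cite{bfs}:
\begin{equation}\label{depth}
\delta=2(c-c')\,|\det X| .
\end{equation}
The next lemma is closely related to the Minkowski-space description of the minima of the 2HDM \cite{iv,is}. We give a direct proof.

\begin{lemma}\label{l1}
The form $\hat Q=Z-4\max(c,c')\det$ is positive semidefinite.
\end{lemma}
\begin{proof}
Let $\delta\geqslant0$, so that $c\geqslant c'$ and $\hat Q=Q$. Since $u'$ is a local minimum, $Q'\geqslant0$ on $T'$. Therefore $Q=Q'-4(c-c')\det\geqslant0$ on $T'$. By (\ref{orth}), $Q(D'+sX)=Q(D')+s^2\delta\geqslant0$, and every Hermitian matrix on $E$ has the form $D'+sX$. For $\delta<0$ interchange the two vacua.
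\end{proof}

\subsection{Reduction of symmetric models to the Mixed Model}

In a symmetric model $|u'|=1$ and $\delta=0$. In the orthonormal basis of $E$ along $u-u'$ and $u+u'$ we have $u=(\cos\beta,\sin\beta)$ and $u'=(-\cos\beta,\sin\beta)$, where $\tan\beta=t$. The symmetry itself need not preserve $E$.

\begin{lemma}\label{l2}
Put $a=\cN(ie)$ and $z=\ell_3-2c$. In this basis $\ell_5=-a$ and $\ell_4=a-2c$, and on real vectors $\cN$ has the matrix
\[
\cM=\begin{pmatrix}\ell_1\cos^2\beta&z\sin\beta\cos\beta\\ z\sin\beta\cos\beta&\ell_2\sin^2\beta\end{pmatrix}.
\]
Conversely, any $\beta$, any $a,c>0$ and any positive definite $\cM$ define a Mixed Model in which $u$ is a global minimum, $\mu_A=a$, $\mu_\pm=c$, and $\cM$ is the CP-even mass matrix.
\end{lemma}
\begin{proof}
By (\ref{orth}), $Q(X,\cdot)$ vanishes identically. As $X$ is real and off-diagonal, $Q$ does not depend on $\re K_{12}$. Comparison with (\ref{Z}) gives $\ell_4+\re\ell_5=-2c$ and $\im\ell_5=\re\ell_6=\re\ell_7=0$. Thus $Q$ equals
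\[
Q_0=\ell_1K_{11}^2+\ell_2K_{22}^2+2zK_{11}K_{22}-4\ell_5(\im K_{12})^2
\]
plus multiples of $K_{11}\im K_{12}$ and $K_{22}\im K_{12}$. These extra terms vanish on $D_w$ for real $w$ and for $w=ie$, so (\ref{NQ}) gives the first claim. For the converse take $U=Q_0(K-P)+4c\det K$. This potential is $\mathbb Z_2$-symmetric, non-negative and zero at $P$, and it has the stated masses.
\end{proof}

In these variables, using $a,c>0$, conditions (\ref{u1}) and (\ref{u2}) become
\begin{gather}
\ell_1,\ell_2\leqslant1,\qquad |2z+2c+a|\leqslant3\sqrt{(1-\ell_1)(1-\ell_2)},\label{m1}\\
2c+a-3\leqslant z\leqslant\min(3-4c+a,\ 3+2c-5a).\label{m2}
\end{gather}
They are necessary for unitarity in every symmetric model, and sufficient in the Mixed Model.

\section{Results}

All bounds below assume the unitarity constraints. Examples with $N=2$ extend to any $N$ by adding heavy doublets without quartic couplings. Each statement of optimality therefore holds for every $N$.

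\subsection{General symmetric models}

\begin{theorem}\label{t1}
\textup{(a)} In every symmetric model
\begin{equation}\label{main}
\mu_h\leqslant\frac12,\qquad \Big(t+\frac1t\Big)^2\leqslant\frac{1-r^2}{\mu_h(1-\mu_h)},
\end{equation}
where $r=\max\{(2\mu_\pm+\mu_h)/3,\ 2\mu_\pm-1\}$.

\textup{(b)} A Mixed Model obeying unitarity, with prescribed $\beta$, $M_h$, $M_A$ and $M_{H^\pm}$, exists if and only if (\ref{main}) holds with
\begin{equation}\label{r}
r=\max\Big\{\frac{2\mu_\pm+\mu_A}{3},\ 2\mu_\pm-1,\ 2\mu_A-1,\ 8\mu_A-4\mu_\pm-5\Big\}.
\end{equation}
For $M_A=M_h$ the two values of $r$ agree, so \textup{(a)} is optimal.

\textup{(c)} In every symmetric model $M_{H^\pm}^2$ and $M_3^2$ are at most $M_*^2-M_h^2$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Put $p_1=1-\mu_h/\cos^2\beta$ and $p_2=1-\mu_h/\sin^2\beta$. Since $\cM-\mu_h$ is positive semidefinite,
\begin{equation}\label{psd}
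\ell_i-1+p_i\geqslant0,\qquad z^2\leqslant(\ell_1-1+p_1)(\ell_2-1+p_2).
\end{equation}
As $\ell_i\leqslant1$, we get $p_i\geqslant0$ and hence $\mu_h\leqslant1/2$. The Cauchy--Schwarz inequality combines (\ref{psd}) and (\ref{m1}) into
\begin{equation}\label{cs}
|z|+\tfrac13|2z+2c+a|\leqslant R,\qquad R^2=p_1p_2=1-\mu_h(1-\mu_h)(t+1/t)^2 .
\end{equation}
The left side is at least each of
\[
\tfrac13(2c+a),\qquad \tfrac13(2c+a-z),\qquad \tfrac13(-5z-2c-a).
\]
Inserting the upper bounds on $z$ from (\ref{m2}) yields
\[
R\geqslant\max\{(2c+a)/3,\ 2c-1,\ 2a-1,\ 8a-4c-5\}.
\]
This proves necessity in (b). It also proves (a), because there $a\geqslant\mu_h$ and $c\geqslant\mu_\pm$.

\emph{Sufficiency.} Let $a=\mu_A$ and $c=\mu_\pm$, and assume (\ref{main}) with (\ref{r}). Then $0<r\leqslant R\leqslant1$, so $c\leqslant1$. One $p_i$ is non-negative because $\mu_h\leqslant1/2$, and hence both are positive. Choose
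\[
z=\min(0,\ 3-4c+a,\ 3+2c-5a),\qquad \ell_i=1-p_i\big(1-|z|/R\big).
\]
The left side of the inequality in (\ref{cs}) is now the largest of six numbers: the four in (\ref{r}), $-(2c+a)/3$ and $6c-2a-5$. The last is at most $2c-1$, so the maximum is $r\leqslant R$. Since $\sqrt{(1-\ell_1)(1-\ell_2)}=R-|z|$, condition (\ref{m1}) holds. The upper bounds in (\ref{m2}) hold by construction, and the lower one follows from $2c+a-z\leqslant3R\leqslant3$. Finally, (\ref{psd}) holds with equality in its last relation, so the lower eigenvalue of $\cM$ is exactly $\mu_h$. Lemma~\ref{l2} supplies the model.

\emph{Part} (c). From $t+1/t\geqslant2$ we get $2\mu_\pm-1\leqslant R\leqslant1-2\mu_h$, which is the bound on $M_{H^\pm}$.

For the neutral bound, write each Hermitian $K$ on $E$ uniquely as $D_{w(K)}+sX$ with $w(K)\in E\cap W$. Then $Q(K)=\cN(w(K))$. Also $u\cdot w(K)=\tr K$, because $\tr X=0$. Let $\nu$ be the largest eigenvalue of $\cN$ restricted to the three-dimensional space $E\cap W$. By the min--max principle $\nu\geqslant\mu_3$. Write its unit eigenvector as $n=n_0u+n_1f$, with real $n_0,n_1$, $|f|=1$ and $u^\dagger f=0$. On $E\cap W$,
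\[
\cN(w)\geqslant\mu_h|w|^2+(\nu-\mu_h)(n\cdot w)^2 .
\]
Define a Hermitian matrix $B$ by $f\cdot w(K)=\tr(BK)$. Taking $K=D_w$ shows that $Bu=f$. Let $B=\sum_jb_j\Pi_j$, with orthogonal rank-one projectors $\Pi_j$. By (\ref{u3}),
\[
1\geqslant Q(\Pi_j)\geqslant\mu_h(1+b_j^2)+(\nu-\mu_h)(n_0+n_1b_j)^2 .
\]
Average over $j$ with the weights $u^\dagger\Pi_ju$. The mean of $b_j$ is $u^\dagger Bu=0$, and the mean of $b_j^2$ is $|Bu|^2=1$. Hence $1\geqslant\mu_h+\nu$.
\end{proof}

\subsection{SM-like symmetric models}

\begin{theorem}\label{t2}
\textup{(a)} The SM-like Mixed Model obeys unitarity if and only if
\begin{gather}
\mu_h+\mu_H\leqslant1,\qquad \max(4\mu_\pm-\mu_A,\ 5\mu_A-2\mu_\pm)\leqslant3-\mu_h+\mu_H,\label{s1}\\
9\mu_H(1-\mu_h)(\tan\beta-\cot\beta)^2\leqslant F_1F_2,\label{s2}
\end{gather}
where
\[
F_1=3-5\mu_h-\mu_H-\mu_A-2\mu_\pm,\qquad F_2=3-\mu_h-5\mu_H+\mu_A+2\mu_\pm .
\]

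\textup{(b)} In every SM-like symmetric model
\begin{equation}\label{sum}
5M_h^2+M_2^2+M_3^2+2M_{H^\pm}^2\leqslant8\pi v^2 .
\end{equation}
If all scalars other than $h$ have masses at least $M\geqslant M_h$, and $\mu=M^2/M_*^2$, then
\begin{equation}\label{smt}
\Big(t-\frac1t\Big)^2\leqslant\frac{(3-5\mu_h-4\mu)(3-\mu_h-2\mu)}{9\mu(1-\mu_h)} .
\end{equation}
Equality is attained for every $M$ permitted by (\ref{sum}).
\end{theorem}

\begin{proof}
Since $u$ is an eigenvector of $\cN$, we have $\cM=\mu_huu^T+\eta\,ee^T$ with $\eta=\cN(e)$. Thus
\[
\ell_1=\mu_h+\eta\tan^2\beta,\qquad \ell_2=\mu_h+\eta\cot^2\beta,\qquad z=\mu_h-\eta ,
\]
and consequently
\begin{gather*}
(1-\ell_1)(1-\ell_2)=(1-\mu_h-\eta)^2-\eta(1-\mu_h)(\tan\beta-\cot\beta)^2,\\
(1-\ell_1)\cos^2\beta+(1-\ell_2)\sin^2\beta=1-\mu_h-\eta .
\end{gather*}
Read $(\eta,a,c)$ for $(\mu_H,\mu_A,\mu_\pm)$; in the Mixed Model they coincide. Then $F_{1,2}=3(1-\mu_h-\eta)\mp(2z+2c+a)$. So (\ref{m1}) is equivalent to (\ref{s2}) together with $\mu_h+\eta\leqslant1$, and it implies $F_1,F_2\geqslant0$. The lower bound in (\ref{m2}) follows from $F_1\geqslant0$. The upper bounds are the second condition in (\ref{s1}). This proves (a).

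In a general SM-like symmetric model, $e$ and $ie$ are orthonormal in $W$ and orthogonal to $u$. Hence $\eta+a\geqslant\mu_2+\mu_3$, and $F_1\geqslant0$ gives (\ref{sum}).

Let $G_1\leqslant G_2$ be the two factors in the numerator of (\ref{smt}). From $\eta,a,c\geqslant\mu$ we get $0\leqslant F_1\leqslant G_1$ and $F_1+F_2\leqslant G_1+G_2$. Therefore
\[
F_1F_2\leqslant F_1(G_1+G_2-F_1)\leqslant G_1G_2,
\]
and (\ref{s2}) implies (\ref{smt}). For equality take the Mixed Model with $M_H=M_A=M_{H^\pm}=M$. There (\ref{s2}) coincides with (\ref{smt}), and (\ref{s1}) follows from $G_1\geqslant0$.
\end{proof}

For $M_h=125\g$, Eq.~(\ref{sum}) requires a new scalar below $601\g$. Theorem~\ref{t1}(c) puts one charged and three neutral scalars below $701\g$. The latter bound is attained in the SM-like Mixed Model, since the following points satisfy (\ref{s1}) and (\ref{s2}) with $\tan\beta=1$ and $F_1=0$:
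\begin{equation}\label{pts}
\begin{array}{ccc|c}
\mu_H&\mu_A&\mu_\pm&(M_H,M_A,M_{H^\pm})\ [\mathrm{GeV}]\\ \hline
1-\mu_h&(2-4\mu_h)/3&(2-4\mu_h)/3&(701,\,563,\,563)\\
(1-3\mu_h)/2&(1-3\mu_h)/2&1-\mu_h&(480,\,480,\,701)\\
(2-4\mu_h)/3&1-\mu_h&(2-4\mu_h)/3&(563,\,701,\,563)
\end{array}
\end{equation}
The three masses thus have the same maximum. In particular, the values $609\g$ and $616\g$ reached in the scan of \cite{gk} are not upper bounds.

\subsection{Models without a symmetry}

\begin{theorem}\label{t3}
\textup{(a)} In every model with two vacua, $M_{H^\pm}\leqslant M_*$ and $M_3\leqslant M_*$.

\textup{(b)} In every model, in a basis where only $\phi_1$ has a vacuum expectation value,
\begin{equation}\label{glob}
V-V_{\rm vac}\geqslant(M_{H^\pm}^2-M_*^2)\sum_{a\geqslant2}\phi_a^\dagger\phi_a
\end{equation}
for all configurations, including charge-breaking ones. If $M_{H^\pm}>M_*$, our vacuum is the unique global minimum up to gauge transformations.

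In neither part can $M_*$ be replaced by a smaller constant.
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{l1} to the unit matrix. With (\ref{u3}) this gives
\[
4\mu_\pm\leqslant4\max(c,c')\leqslant\ell_1+\ell_2+2\ell_3\leqslant4 .
\]
Next, let $w\in E\cap W$ be a unit vector. The eigenvalues of $D_w$ are $(u\cdot w\pm1)/2$. Hence $D_w=q\Pi_+-(1-q)\Pi_-$, with $q\in[0,1]$ and rank-one projectors $\Pi_\pm$. We use in turn $\det D_w\leqslant0$, the convexity of $\hat Q$, and (\ref{u3}):
\[
\cN(w)=Q(D_w)\leqslant\hat Q(D_w)\leqslant qZ(\Pi_+)+(1-q)Z(\Pi_-)\leqslant1 .
\]
This holds on a three-dimensional subspace of $W$, so $\mu_3\leqslant1$.

(b) We now work with $N\times N$ matrices. As $K$ is positive semidefinite of rank at most two,
\[
K-P=x_1\Pi_1+x_2\Pi_2-x_0\Pi_0,
\]
with $x_i\geqslant0$ and mutually orthogonal rank-one projectors; some terms may be absent. Boundedness from below gives $Z(x_1\Pi_1+x_2\Pi_2)\geqslant0$ and $Z(\Pi_0)\geqslant0$. Moreover, $Z(\Pi_i,\Pi_0)$ is the coupling $\ell_3$ of an orthonormal pair, so it is at most $2$. Hence
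\[
Z(K-P)\geqslant-4x_0(x_1+x_2).
\]
Let $\sigma(K)=\frac12[(\tr K)^2-\tr K^2]$. Since $P$ is positive semidefinite, the two largest eigenvalues of $K$ dominate $x_1$ and $x_2$, so $\sigma(K)\geqslant x_1x_2$. Also $\sigma(K-P)=x_1x_2-x_0(x_1+x_2)$. Therefore
\[
\tr[(1-P)K]=\sigma(K)-\sigma(K-P)\geqslant x_0(x_1+x_2).
\]
Now (\ref{exp}) gives $U(K)-U(P)\geqslant4(\mu_\pm-1)\tr[(1-P)K]$, which is (\ref{glob}). The trace vanishes only for $K=kP$, and on this ray the only minimum is $k=1$.

Optimality follows from the models (\ref{pts}), which have two degenerate minima, on letting $\mu_h\to0$.
\end{proof}

Part (b) includes charge breaking because, for $N\geqslant3$, a neutral minimum need not lie below the charge-breaking configurations \cite{bfss}.

\section{Discussion of the bound on $\tan\beta$}

\subsection{The role of the masses of the new scalars}

Table~\ref{tab} compares the optimal bounds with the earlier analytic ones.

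\begin{table}[h]
\centering\small
\begin{tabular}{l|cccccccc}
$M$ [GeV]&125&200&300&400&500&600&650&700\\ \hline
any $\kappa$, Eq.~(\ref{old}a)&5.61&5.61&5.61&5.61&5.61&5.61&5.61&5.61\\
any $\kappa$, Eq.~(\ref{main})&5.60&5.60&5.56&5.46&5.25&4.86&4.07&1.33\\ \hline
$\kappa=1$, Eq.~(\ref{old}b)&7.93&4.95&3.29&2.44&1.91&1.51&1.33&1.04\\
$\kappa=1$, Eq.~(\ref{smt})&5.60&3.50&2.33&1.74&1.37&1.02&--&--
\end{tabular}
\caption{Upper bounds on $t$ for $M_h=125\g$, rounded to two decimals. The first two rows assume $M_{H^\pm}\geqslant M$. The last two assume that all new scalars have masses at least $M$. A dash means that no model exists. Eq.~(\ref{old}) was derived for the Mixed Model, whereas (\ref{main}) and (\ref{smt}) hold in all symmetric models.}\label{tab}
\end{table}

For $M_A,M_{H^\pm}\to0$, Theorem~\ref{t1}(b) reduces to (\ref{old}a). This gives $6.11$ at $M_h=115\g$ and $5.61$ at $M_h=125\g$, just above the scan values of \cite{gk} and \cite{sw}. The value $5.6$ therefore cannot be lowered using these constraints and $M_h$ alone.

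\subsection{The role of the symmetry and of the condition $\kappa=1$}

Theorems~\ref{t1} and~\ref{t2} do not depend on which symmetry is broken. For example, take a real potential with a CP-violating vacuum $u_a=v_ae^{i\xi_a}/v$. Then $u'=u^*$ and $\sin^2\theta=1-|\sum_au_a^2|^2$. Since $t+1/t=2/\sin\theta$, Eq.~(\ref{main}) becomes
\[
\sum_{a<b}\frac{v_a^2v_b^2}{v^4}\sin^2(\xi_a-\xi_b)\geqslant\frac{\mu_h(1-\mu_h)}{1-r^2}.
\]
For $M_h=125\g$ the right side exceeds $0.029$. Thus the vacuum phases cannot all be small, whatever the number of doublets.

A bound on $t$ survives even when there is no symmetry. In that case $t$ is defined only by (\ref{t}); it is not the usual $\tan\beta$ of a softly broken $\mathbb Z_2$ model.

\begin{theorem}\label{t4}
In every model with two vacua, $t\leqslant\sqrt2\,M_*/M_h$. If the second vacuum is at least as deep as ours, then
\begin{equation}\label{kap}
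t^2\leqslant M_*^2\Big(\frac{\kappa^2}{M_2^2}+\frac{1-\kappa^2}{M_h^2}\Big)\leqslant\frac{M_*^2}{M_h^2}.
\end{equation}
For $\kappa=1$ the first inequality in (\ref{kap}) is attained whenever $M_h\leqslant M_2<M_*/\sqrt3$.
\end{theorem}

\begin{proof}
Put $\rho=1/|u'|$, $x=u-\rho u'$ and $w=(1+\rho^2)u-2\rho u'\in E\cap W$. Then
\begin{gather*}
|x|^2=2(1-\cos\theta),\qquad |e\cdot w|=2\sin\theta=t|x|^2,\\
|w|^2=(1-\rho^2)^2+2(1+\rho^2)|x|^2 .
\end{gather*}
With $D'=(1+\rho^2)P'-\rho(uu'^\dagger+u'u^\dagger)\in T'$ we have $xx^\dagger=D_w+\rho^2X=D'-X$. By (\ref{orth}), $Q(X,xx^\dagger)=-\delta$. It follows that
\begin{equation}\label{id}
\cN(w)=Z(xx^\dagger)+\rho^2(2+\rho^2)\delta,\qquad Z(xx^\dagger)=Q(D')+\delta .
\end{equation}

Let $\delta\leqslant0$. Then $\cN(w)\leqslant|x|^4$ by (\ref{u3}). The Cauchy--Schwarz inequality $(e\cdot w)^2\leqslant\cN(w)\,(e\cdot\cN^{-1}e)$ gives
\[
t^2\leqslant e\cdot\cN^{-1}e\leqslant\frac{(e\cdot n_h)^2}{\mu_h}+\frac{1-(e\cdot n_h)^2}{\mu_2}.
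\]
Since $(e\cdot n_h)^2\leqslant1-\kappa^2$, this proves (\ref{kap}).

Let $\delta>0$. We have $\det D'=\rho^2\det X$ and $Q'(D')\geqslant0$, so (\ref{depth}) gives $Q(D')\geqslant2\rho^2\delta$. Thus $(1+2\rho^2)\delta\leqslant Z(xx^\dagger)$, and (\ref{id}) yields
\[
\mu_h|w|^2\leqslant\Big[1+\frac{\rho^2(2+\rho^2)}{1+2\rho^2}\Big]|x|^4 .
\]
For $\rho\leqslant1$ the bracket is at most $2$, and $|w|\geqslant t|x|^2$ gives $\mu_ht^2\leqslant2$. For $\rho\geqslant1$ the bracket is at most $1+\rho^2$, which gives $\mu_h\leqslant|x|^2/2=2\sin^2(\theta/2)\leqslant2/t^2$.

For the last claim, let $\tau=\cot\beta$ with $\mu_h\leqslant\tau^2<1/3$, and let $u=(\cos\beta,\sin\beta)$. Take $U=Q(K-P)+4c\det K$ with $c=\tau^2(1-\mu_h)/2$ and
\[
Q=\mu_h\big[(1-\tau^2)K_{22}+2\tau\re K_{12}\big]^2+(K_{11}-\tau^2K_{22})^2+4\tau^2(\im K_{12})^2 .
\]
This potential is non-negative. It vanishes at $u$ and at
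\[
u'=(-\cos\beta,\sin\beta)/\sqrt{1-4\cos^2\beta},
\]
so $t=1/\tau$. By (\ref{NQ}), $\cN\big(w_0u+(w_1+iw_2)e\big)=\mu_hw_0^2+\tau^2(w_1^2+w_2^2)$. Hence $\kappa=1$ and $t=M_*/M_2$. The couplings are
\begin{gather*}
\ell_1=1,\qquad \ell_2=\tau^4+\mu_h(1-\tau^2)^2,\qquad \ell_4=-2\ell_3=2\mu_h\tau^2,\\
\ell_5=-\tau^2(1-\mu_h),\qquad \ell_6=0,\qquad \ell_7=\mu_h\tau(1-\tau^2).
\end{gather*}
Here $2\ell_3+\ell_4=\ell_6=0$, and $|\ell_i|\leqslant1/3$ for $i\geqslant2$. Every row in (\ref{S}) therefore has absolute sum at most $3$, so unitarity holds.
\end{proof}

For $M_h=125\g$, a degenerate or deeper second vacuum thus has $t\leqslant5.70$, and this is optimal. It is only slightly weaker than the bound $5.61$ for symmetric models. For a shallower second vacuum we obtain $t\leqslant8.06$.

\section{Discussion and summary}

Theorems~\ref{t1}(b) and~\ref{t2}(a) give the exact range of $\tan\beta$ in the general and the SM-like Mixed Models. By Lemma~\ref{l2} the Mixed Model is extremal: neither more doublets nor a different discrete symmetry can weaken the bounds (\ref{main}), (\ref{sum}) and (\ref{smt}). A second neutral minimum alone already bounds $t$. It also places one charged and three neutral scalars below the Lee--Quigg--Thacker mass $M_*$. This proves the boundedness observed in \cite{cmnt}, with the optimal constant and for all $N$, and answers the question of \cite{mnq} for multi-doublet potentials.

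With the weaker criterion $|\Lambda|\leqslant16\pi$, the results hold with $8\pi$ replaced by $16\pi$, so that $M_*\approx1007\g$. This is the size of the masses reported in \cite{nebot,cmnt}, and we do not count the difference between $0.7$ and $1$~TeV as an improvement. One-loop unitarity is a different criterion and can give lower numerical limits \cite{ntz,ccem}; it is not treated here.

Three questions of optimality remain open. We have not shown that the factor $\sqrt2$ in Theorem~\ref{t4} is best possible, nor that (\ref{kap}) is attained for $\kappa<1$. At fixed $M_h=125\g$, the best constant in Theorem~\ref{t3} is located only between $701$ and $712\g$.

\end{document}
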